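\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{Def}{Definition}

\title{Optimal Sample Complexity for Testing the Manifold Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a sample from an arbitrary distribution on the unit ball of a Hilbert space, we study the test of Fefferman, Mitter and Narayanan: is the distribution within mean squared distance $\eps$ of a $d$-dimensional manifold with volume at most $V$ and reach at least $\tau$? Up to logarithmic factors, we show that $V\tau^{-d}\eps^{-1}+V\tau^{-d/2}\eps^{-d/4}$ points are necessary and sufficient. Their bound was of order $\eps^{-d/2-2}$. For $\CC^k$-manifolds the exponent $d/4$ becomes $d/(2k)$. The upper bound compresses the sample into local polynomial patches. The lower bound uses mixtures of bumped manifolds with matching moments. We also obtain the exact exponent of the minimax risk for the dimension of a closed manifold.
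\end{abstract}

\section{Introduction}

Manifold learning starts from the premise that the data lie close to a low-dimensional submanifold. Once this premise is granted, together with a noise model and a lower bound on the density, the statistical theory is well developed. Without noise, a $d$-dimensional manifold of positive reach can be estimated in Hausdorff distance at the optimal rate $(\log n/n)^{2/d}$ \cite{GPVW,KZ}. Aamari and Levrard \cite{AL} showed that local polynomials attain $(\log n/n)^{k/d}$ on $\CC^k$ models. Gaussian noise is treated in \cite{GPVW,FIKLN,YSLY,LY}, among others. The present paper is about the cost of checking the premise.

Fefferman, Mitter and Narayanan \cite{FMN} gave this question a precise form. Let $P$ be any distribution on the unit ball of a Hilbert space. One has to decide whether some $d$-manifold with volume at most $V$ and reach at least $\tau$ is within mean squared distance $\eps$ of $P$, a constant factor of slack being allowed in $V$, $\tau$ and $\eps$. They proved that this can be done, with error probability $\beta$, from a sample whose size is of order
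\begin{equation}\label{eq:FMN}
\frac{N_p\log^4(N_p/\eps)+\log(1/\beta)}{\eps^2},
\qquad N_p=V\left(\tau^{-d}+(\eps\tau)^{-d/2}\right).
\end{equation}
An earlier paper of Narayanan and Mitter \cite{NM} contains a lower bound, but it concerns constant $\eps$ and the task of producing a manifold. A bound of this kind does not apply to a test, which returns a single bit. In other problems, tests need only the square root of the sample required for estimation \cite{Pan}. To our knowledge, the sample complexity of testing the manifold hypothesis has remained open, including its exponent in $\eps$.

A related question is to decide between two dimensions $d<d'$ for data lying exactly on a manifold. Kim, Rinaldo and Wasserman \cite{KRW} placed the minimax probability of error between $n^{-2(d'-d)n}$ and $n^{-(d'/d-1)n}$, up to factors $C^n$. These exponents differ for every $d$. The recent minimax analysis in \cite{SJK} deals with a different target, a local dimension at a finite scale.

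\subsection{Overview of the Main Results}

We work with classes of $\CC^k$-submanifolds, $k\ge2$, that reduce to the class of \cite{FMN} when $k=2$ (Section \ref{sec:model}). Let $n^*$ be the smallest sample size that allows the test. In infinite dimension, and up to logarithmic factors,
\[
\textit{(Theorems \ref{thm:upper} and \ref{thm:lower})}\qquad
n^*\asymp\frac{V}{\tau^d}\left\{\frac1\eps+\left(\frac{\tau^2}{\eps}\right)^{\frac d{2k}}\right\}+\frac{\log(1/\beta)}{\eps}.
\]
For $k=2$, the exponent $d/2+2$ of $1/\eps$ in \eqref{eq:FMN} is thus replaced by $\max(1,d/4)$, and no test does better. The exponent is the same in every ambient space $\R^D$ with $D>d$. For the choice between dimensions $d<d'$, the minimax probability of error satisfies
\[
\textit{(Theorem \ref{thm:dim})}\qquad
R_n(d,d')^{1/n}\asymp\left(\frac1n\right)^{k(d'-d)/d}.
\]

We take two ideas from \cite{AL}. The first is to replace a manifold by a union of polynomial patches attached to sample points. In \cite{AL} the patches are stable because the density is bounded below, an assumption that is not available here. We instead interpolate a bounded number of well chosen points, as in the barycentric spanners of \cite{AK}. The patches then form a sample compression scheme in the sense of \cite{LW}, whose size does not involve the ambient dimension (Section \ref{sec:patches}).

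The second idea is that a mixture of bumped manifolds resembles a distribution of higher dimension. To preserve this resemblance for almost as many observations as there are bumps, we match the moments of the masses that the bumps carry. This technique comes from support size estimation \cite{RRSS,VV,WY}, and it was brought to the testing of function classes in \cite{BFH}.

\section{$\CC^k$ Models and Tests}\label{sec:model}

\subsection{Notation}

Let $\HH$ be a real separable Hilbert space of dimension at least $d+1$, possibly infinite. We write $\B(x,r)$ for closed balls, $A^r=\{x:\dist(x,A)\le r\}$ for offsets, and $d_H$ for the Hausdorff distance. Volume means $d$-dimensional Hausdorff measure, and $\sigma_d$ is the volume of the unit $d$-sphere. The $j$th differential of a map $\Psi$ is $d^j\Psi$, and $\norm{d^j\Psi}$ is the supremum of its operator norm.

All distributions are supported on $\B(0,1)$. The sample $X_1,\dots,X_n$ is i.i.d. with law $P$, and $P_n$ is its empirical measure. We set
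\[
\LL(M,P)=\int\dist(x,M)^2\,P(dx).
\]
Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$, $k$ and the parameter $L$ below.

\subsection{Reach and Regularity of Submanifolds}

The reach of a closed set $M$ is the supremum of the $r$ such that every point at distance less than $r$ from $M$ has a unique nearest point in $M$. By \cite[Theorem 4.18]{Fed}, a compact submanifold of a finite-dimensional space has reach at least $\tau$ if and only if
\begin{equation}\label{eq:federer}
\dist(q-p,T_pM)\le\frac{\norm{q-p}^2}{2\tau}\qquad\text{for all }p,q\in M.
\end{equation}
We fix $L\ge L_0(d,k)$, where $L_0$ is a large enough constant, and we always take $0<\tau\le1$ and $V\ge\tau^d$.

\begin{Def}\label{def:class}
For $k\ge2$, let $\CC^k_{V,\tau}$ be the set of nonempty compact $d$-dimensional $\CC^k$-submanifolds $M\subset\B(0,1)$ without boundary, with volume at most $V$ and reach at least $\tau$, that have the following property. For every $p\in M$ there is a $\CC^k$ map $\Psi_p:[-\tau/L,\tau/L]^d\to M$ with $\Psi_p(0)=p$ such that
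\begin{enumerate}[(a)]
\item $\norm{d^j\Psi_p}\le L\tau^{1-j}$ for $1\le j\le k$;
\item $\norm{\Psi_p(v)-\Psi_p(v')}\ge\norm{v-v'}$ for all $v,v'$;
\item the image of $\Psi_p$ contains $M\cap\B(p,\tau/L)$.
\end{enumerate}
\end{Def}

Manifolds need not be connected. The class grows when $V$ increases or $\tau$ decreases.

For $k=2$, conditions (a)--(c) are automatic. Indeed, near each of its points, a compact $\CC^2$-submanifold of reach at least $\tau$ is the graph, over a ball of radius $c_d\tau$ in the tangent space, of a map with first differential at most $1$ and second differential at most $C_d/\tau$ \cite{FMN}. Hence $\CC^2_{V,\tau}$ is the class of \cite{FMN}. For $k\ge3$ we get a version of the classes of \cite{AL} in which the derivative bounds scale with $\tau$.

The upper bounds use the geometry through the next lemma. For $0<s\le2$, let $G_s$ be the grid $\{0,1/g,\dots,1\}^d$ with $g=\lceil2\sqrt d/s\rceil$.

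\begin{lem}\label{lem:cover}
Let $M\in\CC^k_{V,\tau}$.
\begin{enumerate}[(i)]
\item For $r>0$, $M$ is covered by at most $CV(r\wedge\tau)^{-d}$ balls of radius $r$ centered on $M$.
\item For $0<s\le2$, let $N(s)=\lceil CV\tau^{-d}(1+(\tau/s)^{d/k})\rceil$. There are polynomial maps $q_1,\dots,q_{N(s)}:\R^d\to\HH$ of degree at most $k-1$ such that
$d_H\bigl(M,\bigcup_aq_a(G_s)\bigr)\le s$.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:geom}.

\subsection{The Testing Problem}

\begin{Def}\label{def:test}
For $0<\eps\le1/2$ and $\lambda\ge1$, consider the hypotheses
\begin{align*}
H_0&:\ \LL(M,P)\le\eps\ \text{ for some }M\in\CC^k_{V,\tau},\\
H_1&:\ \LL(M,P)>\lambda\eps\ \text{ for all }M\in\CC^k_{\lambda V,\tau/\lambda}.
\end{align*}
For $0<\beta\le1/4$, the sample complexity $n^*$ is the least $n$ for which some test based on $X_1,\dots,X_n$ errs with probability at most $\beta$ under every $P$ in $H_0$ and every $P$ in $H_1$.
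\end{Def}

In \cite{FMN}, the algorithm must make a true statement among the following two: some $M\in\CC^2_{CV,\tau/C}$ has $\LL(M,P)\le C\eps$; no $M\in\CC^2_{V/C,C\tau}$ has $\LL(M,P)\le\eps/C$. After renaming the parameters, this is Definition \ref{def:test} with $\lambda=C^2$.

\section{Main Results}

We set
\[
\nn=\frac V{\tau^d}\left\{\frac1\eps+\left(\frac{\tau^2}\eps\right)^{\frac d{2k}}\right\},
\qquad J=\binom{d+k-1}{d},\qquad\kappa=4J+3.
\]
Here $J$ is the number of monomials of degree at most $k-1$ in $d$ variables.

\subsection{Manifold Hypothesis}

Our test accepts $H_0$ if and only if
\begin{equation}\label{eq:test}
\inf_{M\in\CC^k_{V,\tau}}\LL(M,P_n)<3\eps.
\end{equation}

\begin{thm}\label{thm:upper}
Let $\gamma=1$ if $d\ne2k$, and $\gamma=2$ if $d=2k$. Assume that
\[
n\ge C\left(\nn\log^\gamma\nn+\frac{\log(1/\beta)}\eps\right).
\]
Then for every $P$, with probability at least $1-\beta$,
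\begin{equation}\label{eq:onesided}
\LL(M,P)\le11\kappa^2\LL(M,P_n)+2\kappa^2\eps\qquad\text{for all }M\in\CC^k_{V,\tau}.
\end{equation}
Moreover, for every $\lambda\ge35\kappa^2$, the test \eqref{eq:test} errs with probability at most $\beta$ under $H_0$ and under $H_1$.
\end{thm}

The proof is given in Section \ref{sec:proofupper}. The constants do not depend on the dimension of $\HH$. The slack in $V$ and $\tau$ is not used, and the proof applies to any subclass of $\CC^k_{V,\tau}$.

The bound \eqref{eq:FMN} comes from estimating every $\LL(M,P)$ up to an additive error $\eps$. Inequality \eqref{eq:onesided} is one-sided and multiplicative, and this is all that the test needs. It lets us treat each distance $s\ge\sqrt\eps$ separately, with patches of accuracy $s$ only.

The next result shows that Theorem \ref{thm:upper} is nearly optimal, however large the constant $\lambda$ is.

\begin{thm}\label{thm:lower}
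Let $\lambda\ge1$, $\tau\le1/30$ and $V\ge C_0\tau^d$, where $C_0$ depends only on $d$. There is $c_*>0$ such that, for all $\eps\le c_*$ and $\beta\le1/4$,
\[
n^*\ge c_*\left(\frac{\nn}{\log\nn}+\frac{\log(1/\beta)}\eps\right).
\]
If $\HH$ is infinite-dimensional, $c_*$ depends only on $d$, $k$, $L$ and $\lambda$. If $\HH=\R^D$ with $D\ge d+1$, it may also depend on $V$ and $\tau$.
\end{thm}

The proof is given in Section \ref{sec:prooflower}. The two terms of $\nn$ reflect two obstacles. A mass of order $\eps$ may lie far from the bulk of the data, and one must find out whether $V/\tau^d$ small spheres can capture it. The whole mass may also fill a layer of thickness of order $\sqrt\eps$, and one must tell this layer from a manifold that oscillates inside it.

For fixed $V$ and $\tau$, the smallest $\eps$ that can be tested with $n$ points is therefore $n^{-1}\vee n^{-2k/d}$, up to logarithmic factors. When $d\ge2k$, this is the square of the Hausdorff rate of \cite{AL}. In that range, testing the hypothesis for an arbitrary distribution costs about as much as estimating the manifold from a noise-free and nearly uniform sample.

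\subsection{Dimension}

Let now $\HH=\R^D$ with $D\ge2$, and take $L\ge\max_{d<D}L_0(d,k)$. For $d<D$, let $\mathcal P_d$ be the set of distributions that have a density bounded by $f_{max}$ with respect to the volume measure of some $d$-dimensional $M\in\CC^k_{V,\tau}$. Let $\mathcal P_D$ be the set of distributions on $\B(0,1)$ with Lebesgue density bounded by $f_{max}$. For $1\le d<d'\le D$, put
\[
R_n(d,d')=\inf_{\hat d}\ \max_{e\in\{d,d'\}}\ \sup_{P\in\mathcal P_e}P^{\otimes n}(\hat d\ne e).
\]
Define $R_n$ in the same way, with $e$ ranging over $\{1,\dots,D\}$.

\begin{thm}\label{thm:dim}
Assume that $\tau$ is small enough and that $V$ and $f_{max}$ are large enough, depending on $D$ and $k$. There are $c,C>0$, depending on the parameters of the model but not on $n$, such that for all $n\ge1$,
\[
c\,n^{-k(d'-d)/d}\le R_n(d,d')^{1/n}\le C\,n^{-k(d'-d)/d},
\qquad
c\,n^{-k/(D-1)}\le R_n^{1/n}\le C\,n^{-k/(D-1)}.
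\]
\end{thm}

The proof is given in Sections \ref{sec:dimupper} and \ref{sec:dimlower}. For $k=2$, the exponent is twice that of the upper bound in \cite{KRW}, which is based on traveling salesman paths. It agrees with the lower bound in \cite{KRW} only for $d=1$. The model of \cite{KRW} also admits manifolds with boundary, which we do not consider.

\section{Conclusion, Prospects}

We determined the sample complexity of testing the manifold hypothesis, jointly in the accuracy, the volume, the reach and the confidence level, up to logarithmic factors. The remaining ratio between the bounds is $\log^2\nn$, or $\log^3\nn$ when $d=2k$. The analogy with support size estimation suggests that the lower bound is the correct one, but we have no proof of this.

Theorem \ref{thm:upper} needs $\lambda$ to exceed a constant depending on $d$ and $k$, as in \cite{FMN}. The regime $\lambda\to1$ is not covered. The sharp dependence on $V$ and $\tau$ in Theorem \ref{thm:lower} uses disconnected manifolds and may change if connectedness is imposed. The exponent of $\eps$ does not change, since the construction in $\R^D$ uses connected manifolds only.

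Finally, we did not address the computation of \eqref{eq:test}. By \eqref{eq:onesided}, applied to an enlarged class, it suffices to solve the problem for $P_n$ up to constant factors in $V$, $\tau$ and $\eps$. The algorithm of \cite{FMN} does so for $k=2$, in exponential time.

\section{Proofs}

\subsection{Upper Bounds}

\subsubsection{Preliminary Results on Polynomial Patches}\label{sec:patches}

Let $\mm(t)\in\R^J$ be the vector of the monomials of degree at most $k-1$ at $t\in\R^d$. Fix $0<s\le2$ and write $N=N(s)$. Given points $z_1,\dots,z_J\in\HH$ and nodes $t_1,\dots,t_J\in G_s$, repetitions being allowed, define the patch
\[
\Gamma\bigl((z_j,t_j)_{j\le J}\bigr)=\left\{\sum_{j=1}^J\alpha_jz_j\ :\ \alpha\in[-1,1]^J,\ \sum_{j=1}^J\alpha_j\mm(t_j)\in\mm(G_s)\right\}.
\]
It consists of values of the polynomial interpolant of the $z_j$, at those grid points where the interpolation weights are bounded by $1$.

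A \emph{description} is a pair of arrays $(i_{a,j})\in\{1,\dots,n\}^{N\times J}$ and $(t_{a,j})\in G_s^{N\times J}$. Its \emph{region} is
\[
R=\left(\bigcup_{a=1}^N\Gamma\bigl((X_{i_{a,j}},t_{a,j})_{j\le J}\bigr)\right)^{2(J+1)s}.
\]
We also count the empty set as a region.

\begin{lem}\label{lem:compress}
For every sample and every $M\in\CC^k_{V,\tau}$, there is a region $R$ such that
\[
\{X_1,\dots,X_n\}\cap M^s\subset R\subset M^{\kappa s}.
\]
\end{lem}

\begin{proof}
If no sample point lies in $M^s$, take $R=\emptyset$. Otherwise, let $q_1,\dots,q_N$ be given by Lemma \ref{lem:cover}. To each $X_i\in M^s$ assign an index $a$ and a node $t_i\in G_s$ with $\norm{X_i-q_a(t_i)}\le2s$. Let $I_a$ be the set of the $i$ assigned to $a$.

Fix $a$ with $I_a\neq\emptyset$, and let $E$ be the span of the vectors $\mm(t_i)$, $i\in I_a$. Choose $\dim E$ of these vectors so as to maximize the absolute value of their determinant in a fixed basis of $E$. By Cramer's rule, every $\mm(t_i)$ with $i\in I_a$ is a combination of the chosen vectors with coefficients in $[-1,1]$. Repeat one of them, if necessary, to get $J$ indices $i_1,\dots,i_J$. Let $\Gamma_a$ be the patch defined by $(X_{i_j},t_{i_j})_{j\le J}$.

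The value $q_a(t)$ is a linear function of $\mm(t)$. Hence, if $\alpha\in[-1,1]^J$ and $\sum_j\alpha_j\mm(t_{i_j})=\mm(t)$, then
\begin{equation}\label{eq:interp}
\Bigl\Vert\sum_j\alpha_jX_{i_j}-q_a(t)\Bigr\Vert=\Bigl\Vert\sum_j\alpha_j\bigl(X_{i_j}-q_a(t_{i_j})\bigr)\Bigr\Vert\le2Js.
\end{equation}
Taking $t=t_i$ shows that $\dist(X_i,\Gamma_a)\le2(J+1)s$ for all $i\in I_a$. Since $q_a(G_s)\subset M^s$, \eqref{eq:interp} also gives $\Gamma_a\subset M^{(2J+1)s}$.

For the indices $a$ with $I_a=\emptyset$, reuse one of the patches already built. The resulting region satisfies both inclusions, because $2(J+1)+(2J+1)=\kappa$.
\end{proof}

\begin{prop}\label{prop:tail}
Let $n\ge2$, $1/n\le s\le2$ and $0<\delta<1$. With probability at least $1-\delta$, every $M\in\CC^k_{V,\tau}$ satisfies
\[
P\bigl(\dist(\cdot,M)>\kappa s\bigr)\le2P_n\bigl(\dist(\cdot,M)>s\bigr)+C\,\frac{N(s)\log n+\log(1/\delta)}n.
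\]
\end{prop}

\begin{proof}
Fix a description, and condition on the sample points that it uses. There are at most $JN$ of them, and they determine its region $R$. Let $n'\ge n-JN$ be the number of the other points, and let $p=P(R^c)$. The number $B$ of these points that lie outside $R$ is binomial with parameters $(n',p)$, so $\mathbb P(B\le n'p/2)\le e^{-n'p/8}$. Thus, for $u>0$, we have $n'p\le2B+8u$ with probability at least $1-e^{-u}$. On this event,
\begin{equation}\label{eq:region}
P(R^c)\le2P_n(R^c)+\frac{8u+JN}n.
\end{equation}
There are $(n|G_s|)^{JN}$ descriptions, and $\log(n|G_s|)\le C\log n$ since $s\ge1/n$. With $u=JN\log(n|G_s|)+\log(1/\delta)$, inequality \eqref{eq:region} therefore holds for all descriptions with probability at least $1-\delta$. It is trivial for $R=\emptyset$.

Given $M$, apply \eqref{eq:region} to the region of Lemma \ref{lem:compress}. This region satisfies $P(\dist(\cdot,M)>\kappa s)\le P(R^c)$ and $P_n(R^c)\le P_n(\dist(\cdot,M)>s)$.
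\end{proof}

\subsubsection{Upper Bound for the Manifold Hypothesis}\label{sec:proofupper}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $s_j=2^{1-j}$, and let $j_*$ be the least $j$ with $s_j\le\sqrt\eps$. Then $s_{j_*}>\sqrt\eps/2\ge1/n$. For $0\le u\le2$,
\[
u^2\le\kappa^2\eps+4\kappa^2\sum_{j=1}^{j_*}s_j^2\mathbf 1\{u>\kappa s_j\},
\qquad
\sum_{j=1}^{j_*}s_j^2\mathbf 1\{u>s_j\}\le\frac43u^2.
\]
For the first inequality, note that if $u>\kappa s_{j_*}$, then $\kappa s_j<u\le2\kappa s_j$ for some $1\le j\le j_*$.

Take $u=\dist(x,M)$. Integrate the first inequality against $P$ and the second against $P_n$, and apply Proposition \ref{prop:tail} at each scale $s_j$ with $\delta=2^{-j}\beta$. With probability at least $1-\beta$, for all $M\in\CC^k_{V,\tau}$,
\begin{equation}\label{eq:sum}
\LL(M,P)\le\kappa^2\eps+\frac{32}3\kappa^2\LL(M,P_n)+\frac Cn\left(\log n\sum_{j=1}^{j_*}s_j^2N(s_j)+\log\frac1\beta\right).
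\end{equation}
By the definition of $N(s)$,
\[
\sum_{j=1}^{j_*}s_j^2N(s_j)\le\frac{CV}{\tau^d}\left(1+\tau^{d/k}\sum_{j=1}^{j_*}s_j^{2-d/k}\right).
\]
The last sum is at most $C$ if $d<2k$, at most $C\eps^{1-d/(2k)}$ if $d>2k$, and equal to $j_*\le C\log\nn$ if $d=2k$. In all cases the right-hand side is at most $C\eps\,\nn\log^{\gamma-1}\nn$. The assumption on $n$ then makes the last term of \eqref{eq:sum} smaller than $\eps$, which proves \eqref{eq:onesided}.

Under $H_1$, every $M\in\CC^k_{V,\tau}$ has $\LL(M,P)>35\kappa^2\eps$. On the event \eqref{eq:onesided} this forces $\LL(M,P_n)>3\eps$, so the test rejects.

Under $H_0$, fix $M$ with $\LL(M,P)\le\eps$. The variables $\dist(X_i,M)^2/4$ lie in $[0,1]$ and have mean at most $\eps/4$. Chernoff's bound gives $\mathbb P(\LL(M,P_n)\ge2\eps)\le e^{-n\eps/12}\le\beta$.
\end{proof}

\subsubsection{Upper Bound for the Dimension}\label{sec:dimupper}

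In this section, constants may depend on all the parameters of the model. The argument is a union bound over a net, of the kind used in \cite{ADHT} to count random points on regular surfaces.

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:dim}]
Let $A_d$ be the event that $\inf_M\LL(M,P_n)=0$, where $M$ ranges over the $d$-dimensional elements of $\CC^k_{V,\tau}$. It has probability one for $P\in\mathcal P_d$. Let $P\in\mathcal P_{d'}$ with $d'>d$, and put $s=n^{-k/d}$.

By \cite{KT}, a set of maps from a $d$-dimensional cube to $\R^D$ that is bounded in $\CC^k$ norm can be covered by $\exp(Cs^{-d/k})$ balls of radius $s$ for the uniform norm. By Lemma \ref{lem:cover}(i) and condition (c), each $M$ is the union of the images of a bounded number of such maps. Hence there is a family of at most $\exp(Cs^{-d/k})=e^{Cn}$ manifolds of the class such that every other one is within Hausdorff distance $s$ of a member. On $A_d$, the whole sample lies in $M^{2s}$ for some member $M$.

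Conditions (a)--(c) in dimension $d'$, or the density bound if $d'=D$, give $P(\B(x,r))\le Cr^{d'}$ for all $x$ and $r$. By Lemma \ref{lem:cover}(i), $M^{2s}$ is covered by $Cs^{-d}$ balls of radius $3s$. Therefore
\[
P^{\otimes n}(A_d)\le e^{Cn}\bigl(Cs^{d'-d}\bigr)^n\le\bigl(C'n^{-k(d'-d)/d}\bigr)^n.
\]
To bound $R_n(d,d')$, answer $d$ on $A_d$ and $d'$ otherwise. To bound $R_n$, answer the least $d<D$ such that $A_d$ occurs, and $D$ if there is none. The smallest value of $k(d'-d)/d$ is $k/(D-1)$.
\end{proof}

\subsection{Minimax Lower Bounds}

\subsubsection{Construction of Hypotheses}

We call $M_0\subset\B(0,3/4)$ a \emph{base} if it is a smooth compact $d$-submanifold of a finite-dimensional subspace, with reach at least $2\tau$ and volume at most $(2/3)^dV$, and if the following holds for every $y\in M_0$. Some part of $M_0$ that contains $M_0\cap\B(y,\tau)$ is a graph over the ball of radius $\tau$ in $T_yM_0$, and its graph parametrization $\Theta_y$ satisfies $\norm{d^j\Theta_y}\le A_k\tau^{1-j}$ for $1\le j\le k$. The constant $A_k\ge2$ is chosen so that this last bound holds for round spheres of radius $2\tau$.

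Put $b_*=\lfloor V/(\sigma_d(3\tau)^d)\rfloor$. A union of at most $b_*$ round $d$-spheres of radius $2\tau$ in $\B(0,3/4)$, at mutual distances at least $4\tau$, is a base. So is any fixed smooth closed submanifold of $\B(0,3/4)\subset\R^D$, once $\tau$ is small and $V$ is large.

\begin{lem}\label{lem:bump}
Let $M_0$ be a base. Let $F:\HH\to\HH$ be smooth, with values in a finite-dimensional subspace, and with $\norm{d^jF}\le\tau^{1-j}/10$ for $0\le j\le k$. Then $(\mathrm{id}+F)(M_0)\in\CC^k_{V,\tau}$.
\end{lem}

This is a variant of \cite[Proposition 1]{AL}, proved in Appendix \ref{app:geom}. The next lemma provides random masses that are sparse under one hypothesis and largely spread out under the other.

\begin{lem}\label{lem:moments}
Let $m\ge3$ be an integer, $\ell=\lceil\log m\rceil$, and let $\Omega$ be a finite set with $|\Omega|\ge4m$. There are random vectors $W^0,W^1\in[0,5\ell^2/m]^\Omega$, each with i.i.d. coordinates of mean $1/|\Omega|$, such that:
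\begin{enumerate}[(i)]
\item $\mathbb P(W^0_x>0)\le m/|\Omega|$ and $\mathbb P(W^1_x=2/|\Omega|)\ge1/4$;
\item if $T\le m/(250\ell)$ and, given $W^i$, the counts $(K^i_x)_{x\in\Omega}$ are independent Poisson variables with means $TW^i_x$, then the laws of $K^0$ and $K^1$ are within $1/m$ in total variation.
\end{enumerate}
\end{lem}

The proof is in Appendix \ref{app:moments}. Let $m_0$ be a large absolute constant. For $m\ge m_0$, the sum $S=\sum_xW^i_x$ has mean $1$ and variance at most $5\ell^2/m$, so that
\begin{equation}\label{eq:S}
\mathbb P(1/2\le S\le2)\ge0.99.
\end{equation}

Let $\mathcal N(r)=C\lambda V(r\wedge(\tau/\lambda))^{-d}$ be the bound of Lemma \ref{lem:cover}(i) for the class $\CC^k_{\lambda V,\tau/\lambda}$. We say that a finite set $\Omega\subset\B(0,1)$ is \emph{$r$-spread} if its points are more than $4r$ apart and $|\Omega|\ge10\mathcal N(r)$. For $M$ in this class, $M^r$ is covered by $\mathcal N(r)$ balls of radius $2r$, and each of them contains at most one point of $\Omega$. Hence an $r$-spread set satisfies
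\begin{equation}\label{eq:spread}
|\Omega\cap M^r|\le|\Omega|/10\qquad\text{for all }M\in\CC^k_{\lambda V,\tau/\lambda}.
\end{equation}

For $0<w\le1$, let $P_W$ be the probability measure proportional to
\[
(1-w)\delta_0+w\sum_{x\in\Omega}W_x\delta_x,
\]
with $P_W=\delta_0$ if this measure vanishes.

\begin{lem}\label{lem:reduction}
Let $m\ge m_0$, and let $\Omega$ be $r$-spread with $|\Omega|\ge4m$. Assume that $wr^2>10\lambda\eps$, and that $P_{W^0}$ satisfies $H_0$ with probability at least $0.9$. Then $n^*\ge c\,m/(w\log m)$, for an absolute constant $c>0$.
\end{lem}

\begin{proof}
By Hoeffding's inequality, with probability at least $1-e^{-|\Omega|/200}\ge0.99$, at least $|\Omega|/5$ points have $W^1_x=2/|\Omega|$. If also $S\le2$, each of them has $P_{W^1}$-mass at least $w/|\Omega|$. By \eqref{eq:spread}, every $M\in\CC^k_{\lambda V,\tau/\lambda}$ then satisfies $\LL(M,P_{W^1})\ge wr^2/10>\lambda\eps$. So $P_{W^1}$ satisfies $H_1$ with probability at least $0.98$.

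Suppose that a test based on $n$ points has both errors at most $1/4$. Given $W$, draw independent Poisson numbers of copies of $0$ and of each $x\in\Omega$, with means $20n(1-w)$ and $20nwW_x$. List all these points in random order. Given $W$ and the length of the list, they are i.i.d. with law $P_W$. When $S\ge1/2$, the length is Poisson with mean at least $10n$, so it is at least $n$ with probability at least $0.99$.

Apply the test to the first $n$ points, and answer arbitrarily if there are fewer. This decides between $W^0$ and $W^1$ with a sum of errors at most
\[
\tfrac14+\tfrac14+0.1+0.02+2(0.01+0.01)<0.7.
\]
If $20nw\le m/(250\ell)$, Lemma \ref{lem:moments}(ii) shows that this sum is at least $1-1/m$, a contradiction.
\end{proof}

\subsubsection{Lower Bound for the Manifold Hypothesis}\label{sec:prooflower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants with the same dependence as $c_*$. We choose $C_0$ so that $b_*\ge21m_0$. In infinite dimension, $(e_i)$ denotes an orthonormal sequence.

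\medskip\noindent\emph{Step 1: the confidence level.}
We first choose an $r$-spread set $\Omega$ with $r\asymp1$. In infinite dimension, take $r=1/10$ and $\Omega=\{e_i/2:i\le I\}$ with $I$ large. In $\R^D$, take the points of $\B(0,1)$ on a $(d+1)$-dimensional grid of mesh $5r$. Their number is at least $cr^{-d-1}$, which exceeds $10\mathcal N(r)$ when $r$ is small enough.

Put $w=20\lambda\eps/r^2$, which is at most $1/2$ for $\eps\le c_*$. The distribution $\delta_0$ satisfies $H_0$, since a sphere of radius $2\tau$ through $0$ belongs to $\CC^k_{V,\tau}$. By \eqref{eq:spread}, the mixture of $\delta_0$ and of the uniform law on $\Omega$, with weights $1-w$ and $w$, satisfies $H_1$. Under this mixture, all $n$ points equal $0$ with probability $(1-w)^n\ge e^{-2wn}$. A valid test thus requires $e^{-2wn}\le2\beta$, and so
\begin{equation}\label{eq:step1}
n^*\gtrsim\frac{\log(1/\beta)}\eps.
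\end{equation}

\medskip\noindent\emph{Step 2: distant mass.}
We claim that
\begin{equation}\label{eq:step2}
n^*\gtrsim\frac V{\tau^d\eps\log\nn}.
\end{equation}
In $\R^D$ this follows from \eqref{eq:step1}, as the constant may depend on $V$ and $\tau$.

In infinite dimension, keep $\Omega$, $r$ and $w$ from Step 1. Let $m=\lfloor b_*/21\rfloor$, and take $I\ge4m$. By Markov's inequality, with probability at least $0.95$, at most $20m$ coordinates of $W^0$ are positive. The support of $P_{W^0}$ then has at most $b_*$ points, all in $\B(0,1/2)$ and at least $1/2$ apart. Draw a sphere of radius $2\tau$ through each of them. Since $\tau\le1/30$, the union $M$ of these spheres is a base. By Lemma \ref{lem:bump} with $F=0$, it belongs to $\CC^k_{V,\tau}$, and $\LL(M,P_{W^0})=0$. Lemma \ref{lem:reduction} gives \eqref{eq:step2}.

\medskip\noindent\emph{Step 3: a thin layer.}
It remains to prove that
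\begin{equation}\label{eq:step3}
n^*\gtrsim\frac V{\tau^d\log\nn}\left(\frac{\tau^2}\eps\right)^{\frac d{2k}}.
\end{equation}
We may assume that $\eps/\tau^2$ is smaller than any prescribed constant, since otherwise \eqref{eq:step3} follows from \eqref{eq:step2}.

Let $M_0$ be a union of $b$ spheres of radius $2\tau$. In infinite dimension, take $b=b_*$ and center them at $e_1/2,\dots,e_b/2$. In $\R^D$, take $b=1$ and center the sphere at $0$. In both cases $M_0$ is a base, and $b\asymp V/\tau^d$. For $y\in M_0$, let $\mathbf e(y)$ be the unit vector pointing from the center of its sphere to $y$.

Put $w=1$ and $r=4\sqrt{\lambda\eps}$, so that $wr^2>10\lambda\eps$. We may assume $r\le\tau/\lambda$. Let $Y$ be a maximal subset of $M_0$ whose points are at least $5r$ apart. Then $|Y|\ge cb(\tau/r)^d$. Define
\[
\Omega=\{y+5ir\,\mathbf e(y):y\in Y,\ 1\le i\le K\},
\qquad K=\left\lceil\frac{C\lambda V}{b\tau^d}\right\rceil\asymp1,
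\]
where $C$ is large enough that $|\Omega|=K|Y|\ge10\mathcal N(r)$. For $x\in\Omega$, let $y_x\in Y$ be its foot. Set
\[
s=5Kr\asymp\sqrt\eps,\qquad h=\tau\,(C_1s/\tau)^{1/k},
\]
with $C_1\ge2$ a constant fixed below. We may assume $C_1s\le\tau$, so that $r\le s\le h\le\tau$.

The set $\Omega$ is $r$-spread. Indeed, two points with the same foot are at least $5r$ apart. The same holds for distinct feet on one sphere, because the projection onto the corresponding ball is $1$-Lipschitz. Points above different spheres are at least $4\tau-2s>4r$ apart.

We now check $H_0$ for $P_{W^0}$. Call $x\in\Omega$ an atom if $W^0_x>0$. Call it isolated if no other atom has its foot within distance $2h$ of $y_x$. Fix a smooth $\phi:\R\to[0,1]$ with $\phi(0)=1$ that vanishes on $[1,\infty)$, and put
\[
F(z)=\sum_{x\text{ isolated atom}}\phi\left(\frac{\norm{z-y_x}^2}{h^2}\right)(x-y_x).
\]
The terms have disjoint supports. Hence, for $0\le j\le k$,
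\[
\norm{d^jF}\le Csh^{-j}=\frac C{C_1}\tau^{1-k}h^{k-j}\le\frac{\tau^{1-j}}{10},
\]
if $C_1$ is large enough. By Lemma \ref{lem:bump}, $M=(\mathrm{id}+F)(M_0)$ belongs to $\CC^k_{V,\tau}$. It contains every isolated atom, and every point of $\Omega$ is within distance $2s$ of it.

At most $CK(h/r)^d$ points of $\Omega$ have their foot within $2h$ of a given $y_x$. By independence and Lemma \ref{lem:moments}(i),
\[
\E\sum_{x\text{ atom, not isolated}}W^0_x\ \le\ CK\left(\frac hr\right)^d\frac m{|\Omega|}\ \le\ C'\,\frac mb\left(\frac h\tau\right)^d.
\]
By Markov's inequality and \eqref{eq:S}, with probability at least $0.94$,
\[
\LL(M,P_{W^0})\le4s^2\cdot40\,C'\,\frac mb\left(\frac h\tau\right)^d.
\]
Since $s^2=400K^2\lambda\eps$, this is at most $\eps$ for
\[
m=\left\lfloor\frac{c\,b}{K^2\lambda}\left(\frac\tau h\right)^d\right\rfloor
\]
with $c$ small enough. For small $c$ we also have $4m\le|\Omega|$, because $r\le h$. Moreover $(\tau/h)^d\asymp(\tau^2/\eps)^{d/(2k)}$, so $m\ge m_0$ when $\eps/\tau^2$ is small enough, and then $m\asymp V\tau^{-d}(\tau^2/\eps)^{d/(2k)}$. Lemma \ref{lem:reduction} gives \eqref{eq:step3}.

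Averaging \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} proves the theorem.
\end{proof}

\subsubsection{Lower Bound for the Dimension}\label{sec:dimlower}

We use the flat bumps with random heights of \cite[Appendix C]{AL}. Constants may again depend on all the parameters of the model.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:dim}]
Let $a=1/(10D)$, and identify $\R^e$ with the span of the first $e$ coordinate vectors. For each $e<D$, fix a smooth closed $e$-manifold $M_e\subset\B(0,1/2)$ that contains $[0,a]^e$, for instance a flattened sphere. Under the assumptions of the theorem, each $M_e$ is a base, and the uniform law $P'$ on $[0,a]^{d'}$ belongs to $\mathcal P_{d'}$.

Divide $[0,a]^d$ into $g^d$ cells of side $h=a/g$, where $g=\lceil(2n)^{1/d}\rceil$. For each cell $j$, let $\phi_j$ be a translate of a fixed smooth bump rescaled by $h$, supported in the cell and equal to $1$ on the concentric cube of side $h/2$. We call this cube the plateau of the cell.

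Let $s=ch^k$, and let the $\xi_j$ be independent and uniform on $\{0\}^d\times[0,s]^{d'-d}$. Put
\[
F_\xi(z)=\sum_j\phi_j(z_1,\dots,z_d)\,\xi_j.
\]
For $c$ small enough, we have $s\le a$ and Lemma \ref{lem:bump} applies to $M_d$ and $F_\xi$. Let $P_\xi$ be the law of $U+F_\xi(U)$, where $U$ is uniform on $[0,a]^d$. Its density with respect to the volume measure is at most $a^{-d}$, so $P_\xi\in\mathcal P_d$.

Let $A\subset(\R^{d'})^n$ be the set of samples whose first $d$ coordinates fall in the plateaus of $n$ distinct cells, and whose other coordinates lie in $[0,s]$. On $A$, the mixture $\bar Q=\E_\xi P_\xi^{\otimes n}$ has Lebesgue density $(a^{-d}s^{d-d'})^n$. This is at least the density $a^{-d'n}$ of $P'^{\otimes n}$. Every estimator therefore satisfies
\[
\bar Q(\hat d\ne d)+P'^{\otimes n}(\hat d\ne d')\ge P'^{\otimes n}(A)\ge\left(2^{-d-1}(s/a)^{d'-d}\right)^n,
\]
where the last step uses $g^d\ge2n$. Since $s\ge cn^{-k/d}$, this is the bound on $R_n(d,d')$. Finally, $R_n\ge R_n(D-1,D)$.
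\end{proof}

\appendix

\section{Geometric Properties of the Models}\label{app:geom}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
(i) We may assume $r\le\tau$. Take a maximal set of points of $M$ that are more than $r$ apart. The balls of radius $r$ around them cover $M$, and the balls of radius $r/2$ are disjoint. By (a), $\B(p,r/2)$ contains the image under $\Psi_p$ of the ball of radius $r/(2L)$. By (b), this image has volume at least $cr^d$. So there are at most $CVr^{-d}$ points.

(ii) By (i) with $r=\tau/L$ and by (c), $M$ is the union of the images of at most $CV\tau^{-d}$ maps $\Psi_p$. Divide the domain of each into $\ell^d$ equal cubes, where $\ell=\lceil(C\tau/s)^{1/k}\rceil$, and parametrize each cube affinely by $[0,1]^d$. This gives at most $N(s)$ maps $\psi_a:[0,1]^d\to M$ whose images cover $M$, with
\[
\norm{d^j\psi_a}\le L\tau^{1-j}\left(\frac{2\tau}{L\ell}\right)^j\le2^j\tau\ell^{-j},\qquad1\le j\le k.
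\]
Let $q_a$ be the Taylor polynomial of $\psi_a$ of degree $k-1$ at $0$. If the constant in $\ell$ is large enough, then $\norm{q_a-\psi_a}\le s/2$ on $[0,1]^d$. Also, $\psi_a$ is $2$-Lipschitz, and every point of $[0,1]^d$ is within $s/4$ of $G_s$. Hence $d_H(\psi_a([0,1]^d),q_a(G_s))\le s$. Repeat one of the $q_a$ to have exactly $N(s)$ maps.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bump}]
Let $\Phi=\mathrm{id}+F$ and $M=\Phi(M_0)$. The map $\Phi$ multiplies distances by a factor between $0.9$ and $1.1$, and it moves points by at most $1/10$. So $M$ is a smooth compact submanifold of $\B(0,1)$ with volume at most $V$. It lies in a finite-dimensional subspace, and its reach there equals its reach in $\HH$.

For $y,y'\in M_0$, write $z=y'-y=z_T+z_N$, with $z_T$ tangent and $z_N$ normal to $M_0$ at $y$. By \eqref{eq:federer}, $\norm{z_N}\le\norm z^2/(4\tau)$. The vector $d_y\Phi(z_T)$ is tangent to $M$ at $\Phi(y)$. Taylor's formula then gives
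\[
\dist\bigl(\Phi(y')-\Phi(y),T_{\Phi(y)}M\bigr)\le\left(\frac{1.1}{4\tau}+\frac1{20\tau}\right)\norm z^2\le\frac{\norm{\Phi(y')-\Phi(y)}^2}{2\tau}.
\]
By \eqref{eq:federer}, $M$ has reach at least $\tau$.

For $p=\Phi(y)$, identify $T_yM_0$ with $\R^d$ and set $\Psi_p(v)=\Phi(\Theta_y(2v))$. This is defined on $[-\tau/L,\tau/L]^d$ when $L\ge2\sqrt d$. Condition (a) follows from the chain rule if $L_0$ is large enough. Condition (b) holds because $\Theta_y$ does not decrease distances and $2\times0.9\ge1$. For (c), let $\norm{\Phi(y')-p}\le\tau/L$. Then $\norm{y'-y}\le2\tau/L$, so $y'=\Theta_y(2v)$ for some $v$ with $\norm v\le\tau/L$.
\end{proof}

\section{Moment Matching}\label{app:moments}

The construction follows the method of \cite{WY}.

\begin{proof}[Proof of Lemma \ref{lem:moments}]
Let $\Lambda=1+4\ell^2\le5\ell^2$ and $u_*=2m/|\Omega|\le1/2$. Let $Q$ be the Chebyshev polynomial of degree $\ell$, transported affinely from $[-1,1]$ to $[1,\Lambda]$. Let $u_0<\dots<u_\ell$ be the points of $[1,\Lambda]$ where $|Q|=1$. Lagrange interpolation gives weights $\omega_j$ such that
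\[
f(u_*)=\sum_{j=0}^\ell\omega_jf(u_j)\qquad\text{for every polynomial $f$ of degree at most }\ell.
\]
In particular $\sum_j\omega_j=1$. As $u_*<u_0$, the signs of the $\omega_j$ alternate, and so do those of the $Q(u_j)$. The point $u_*$ corresponds to a point of modulus at most $1+1/(2\ell^2)\le\cosh(1/\ell)$. Hence
\[
\sum_j|\omega_j|=|Q(u_*)|\le\cosh1<2.
\]
Write $\omega_j^+$ and $\omega_j^-$ for the positive and negative parts, and let $Z=\sum_j\omega_j^+\le2$. The probability measures
\[
\nu_0=\frac1Z\sum_j\omega_j^+\delta_{u_j},
\qquad
\nu_1=\frac1Z\Bigl(\delta_{u_*}+\sum_j\omega_j^-\delta_{u_j}\Bigr)
\]
have the same moments up to order $\ell$.

For each atom $u$ of $\nu_i$, let $W^i_x=u/m$ with probability $m\,\nu_i(\{u\})/(u|\Omega|)$. Let $W^i_x=0$ with the remaining probability. This is well defined, because the atom $u_*$ contributes at most $1/2$ and the others at most $m/|\Omega|\le1/4$ in total. The mean is $1/|\Omega|$. We have $\mathbb P(W^0_x>0)\le m/|\Omega|$ and $\mathbb P(W^1_x=2/|\Omega|)=1/(2Z)\ge1/4$, which is (i).

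For (ii), put $\theta=T/m$. For $j\ge1$,
\[
\mathbb P(K^i_x=j)=\frac m{|\Omega|}\int\frac{\theta^ju^{j-1}}{j!}e^{-\theta u}\,\nu_i(du).
\]
Expand the exponential and group the terms according to the power $\theta^p$. The terms with $p\le\ell+1$ are the same for $i=0$ and $i=1$. The total variation distance between the laws of $K^0_x$ and $K^1_x$ is therefore at most
\[
\sum_{j\ge1}\bigl|\mathbb P(K^0_x=j)-\mathbb P(K^1_x=j)\bigr|
\le\frac m{|\Omega|}\sum_{p\ge\ell+2}\frac{(2\theta\Lambda)^p}{p!}
\le\frac m{|\Omega|}\sum_{p\ge\ell+2}\left(\frac{2e\theta\Lambda}p\right)^p.
\]
The bound on $T$ gives $2e\theta\Lambda\le e\ell/25\le e^{-2}\ell$, so the last sum is at most $e^{-2\ell}\le m^{-2}$. Summing over the $|\Omega|$ independent coordinates proves (ii).
\end{proof}

\end{document}
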